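# An elementary proof of Penner's classification of spherical arc complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Penner determined the bordered surfaces whose arc complex, modulo the pure mapping class group, is a PL sphere or a PL manifold. We give a short proof that uses only textbook topology. It does not need the h-cobordism theorem, cellularity theory or the cohomology of group actions.

## 1. Introduction

A *surface* $F$ is compact, connected and oriented. It has genus $g$, $r\ge1$ boundary circles, $s$ punctures (distinguished interior points) and $\delta$ *marks* on the boundary, at least one on each circle. Unpunctured discs with one or two marks are excluded. Put
$$N(F)=6g-7+3r+2s+\delta,\qquad h(F)=2g+r+s-1 .$$
The arc complex $\mathrm{Arc}(F)$ is the complex of arc families modulo the pure mapping class group. Its definition is recalled in §2. We call $F$

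- *reduced* if $\delta=r$;
- *small* if $h\le2$, or if $r=1$ and either $g=0$ or $h=3$;
- *of type 1* if it is reduced, $h=3$ and $r\ge2$.

The small surfaces are the polygons with any number of punctures, the annuli, the generalized pairs of pants ($g=0$, $r+s=3$), and the one-holed tori with at most one puncture. The four type 1 surfaces have $(g,r,s)=(0,2,2)$, $(0,3,1)$, $(0,4,0)$ or $(1,2,0)$. We say that $F$ *contains* $M$ if $M$ is a complementary piece of a possibly empty arc family in $F$.

**Theorem** (Penner [P]).

**(a)** *If $F$ is small, then $\mathrm{Arc}(F)$ is a PL sphere of dimension $N(F)$.*

**(b)** *If $F$ is of type 1, then $\mathrm{Arc}(F)$ is a closed PL manifold of dimension $N(F)\ge5$, and $H_2(\mathrm{Arc}(F);\mathbb Z/2)\neq0$. In particular it is not a sphere.*

**(c)** *$F$ is small if and only if it contains no type 1 surface. If $F$ is neither small nor of type 1, then $\mathrm{Arc}(F)$ is not a manifold, even topologically.*

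This gives all of Theorem 1 of [P]. We have corrected two slips in the wording there. The list of spherical cases omits the annulus, which is treated in [P, Example 3]. The list of type 1 surfaces should be the one in [P, §5], which has $r\ge 2$.

**Previous work.** The case of polygons is classical, and Penner [P′] proved the case of multiply punctured polygons. Other proofs for polygons with at most one puncture are given by Wilson [W] and by Guéritaud and Panda [GP]. The only proof of the whole theorem that I know of is Penner's, in which the argument for non-sphericity is due to Sullivan.

**What is new.** The contribution of this paper is the proof. It replaces the three main steps of [P] by direct arguments.

1. *Adding a mark.* Penner uses a blow-up and Cohen's theory of transverse cellularity [C], under a hypothesis on all pieces of $F$. He raises the possibility of removing this hypothesis [P, §6]. We write down a PL homeomorphism that works for every $F$.
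2. *Adding a puncture.* Penner uses a second blow-up, a degree computation, the h-cobordism theorem and a separate cell-by-cell analysis of the thrice-punctured disc. We forget the puncture and collapse dual graphs.
3. *Non-sphericity.* Sullivan's argument uses the rational cohomology ring of the quotient by a circle action. We construct a 2-cycle that meets a closed submanifold exactly once.

From [P] we keep the induction through links, the picture of weighted arcs as bands, and the Dehn–Thurston coordinates on pants. We also keep the ideas of considering the arc around one puncture and the families that miss one boundary circle. A homotopy version of Lemma 2, before passing to the quotient, appears in Hatcher [H], following Harer. Lemma 4 combines Whitehead's regular neighbourhood theory, used as in discrete Morse theory [F], with a trick of Mazur [M].

## 2. Families and links

In [P] arcs end at the marks. We slide all the ends at each mark, keeping their order, into the boundary interval that follows it. This gives the following equivalent definition.

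Take finitely many disjoint, properly embedded arcs that avoid the marks and punctures. Cut along them, and shrink each of the two copies of each arc to a new mark. The resulting components are the *pieces*. The arcs form a *family* if no piece is an unpunctured disc with one or two marks. This says that the arcs are essential and that no two are parallel. A *triangle* is an unpunctured disc with three marks, and a *monogon* is a disc with one mark.

An *equivalence* is an orientation-preserving homeomorphism of $F$ that fixes every mark and puncture. The complex $\mathrm{Arc}(F)$ has one $k$-simplex, called a *cell*, for each equivalence class of families of $k+1$ arcs. Faces are obtained by removing arcs.

Order the ends of a family by walking round the boundary circles in turn, starting from fixed marks. Order the arcs by their first ends. These orders are preserved by equivalences and by passing to subfamilies. So an equivalence that preserves a family preserves each arc, each side of each arc, and each piece. It also follows that $\mathrm{Arc}(F)$ is a Δ-complex. Like any Δ-complex, it is triangulated by its second barycentric subdivision, and this defines its PL structure.

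Cutting along one arc lowers the sum of the numbers $N+1$ by one. So for a family $\alpha$ with pieces $M$,
$$N(F)+1=|\alpha|+\sum_M\,(N(M)+1).\tag{1}$$
The triangle and the once-punctured monogon have $N=-1$, and their arc complex is the empty sphere $S^{-1}$. Every other surface has $N\ge0$ and has a non-empty family. Hence the maximal families are those whose pieces are all triangles or once-punctured monogons, and they have $N(F)+1$ arcs. Such pieces can be glued in only finitely many ways, so $\mathrm{Arc}(F)$ is finite.

Let $C(F)$ be the infinite cone on $\mathrm{Arc}(F)$. Its points are the classes of positively weighted families, with the empty family as origin. An arc of weight zero is regarded as absent. We call $F$ *spherical* if $\mathrm{Arc}(F)\cong S^{N(F)}$, where $\cong$ denotes PL homeomorphism. By the PL invariance of links [RS, Ch. 2], this holds if and only if $C(F)\cong\mathbb R^{N(F)+1}$.

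**Lemma 1.** *A point of the open cell $\alpha$ has a neighbourhood in $\mathrm{Arc}(F)$ that is PL homeomorphic to a neighbourhood of the origin in*
$$\mathbb R^{|\alpha|-1}\times\prod_M C(M),$$
*where $M$ runs over the pieces of $\alpha$. In particular, if all pieces of all non-empty families are spherical, then $\mathrm{Arc}(F)$ is a closed PL manifold of dimension $N(F)$.*

*Proof.* Nearby points are obtained by perturbing the weights on $\alpha$ and adding arcs of small weight. The added arcs amount to a family in each piece. An equivalence between two such weighted families preserves $\alpha$, which is the set of arcs whose weight is not small. So it induces an equivalence of each piece. Conversely, equivalences of the pieces can be made the identity near the marks and then glued together. The weights therefore give the stated chart. The last assertion follows from (1). ∎

We shall use three simple observations.

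**(i)** *If $F$ is reduced, every piece $M$ of a non-empty family has $h(M)<h(F)$.* A non-separating cut lowers $h$ by one, and a separating cut splits it as $h_1+h_2$. So cutting never raises $h$. If the first cut separates a reduced surface, then $h_1,h_2>0$, since otherwise it would cut off an unpunctured disc with at most two marks.

**(ii)** *If $F$ is reduced and $r\ge2$, the families with no end on a given boundary circle form the arc complex of the surface in which that circle is shrunk to a puncture.* Indeed, shrinking the circle identifies the families and their equivalence classes.

**(iii)** *The arc complex of the reduced annulus is a circle with one vertex and one edge.* Every arc joins the two boundary circles, and every piece must contain one of the two marks of $F$. So there is one class with one arc, one class with two arcs, and no other.

## 3. Sliding a mark

We draw a weighted family as disjoint bands whose widths are the weights. If a mark is placed in the interior of an end of a band, we split the band lengthwise at that point. If marks are moved, we identify the resulting surface with the original one by sliding them back. Any two such identifications differ by an equivalence.

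The maps below commute with scaling. A PL bijection of this kind between cones on compact polyhedra is proper, so it is a PL homeomorphism.

**Lemma 2.** *If $F'$ is obtained from $F$ by adding a mark $q$, then $C(F')\cong C(F)\times\mathbb R$.*

*Proof.* Let $q$ lie in the boundary interval that runs from the mark $u$ to the next mark $v$ of $F$. Possibly $u=v$. Take $w\in C(F)$ and $t\in\mathbb R$. The ends of the bands of $w$ in this interval, laid side by side, fill a segment $[0,m]$. Define $\Phi(w,t)\in C(F')$ as follows.

- If $0\le t\le m$, put $q$ at position $t$.
- If $t<0$, put $q$ just after $u$, and add a band of width $-t$ cutting off a small disc with the marks $u$ and $q$.
- If $t>m$, put $q$ just before $v$, and add a band of width $t-m$ cutting off a small disc with the marks $q$ and $v$.

The positions of the gaps between bands are linear in the weights of $w$. Subdivide the domain along the hyperplanes where $t$ equals one of these positions. On each part the new weights are linear in $(w,t)$. The formulas agree where parts meet, because bands of width zero are absent. So $\Phi$ is PL.

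To invert $\Phi$, erase $q$. Only the piece containing $q$ changes, and it loses one mark. So we obtain a family in $F$ unless that piece is a triangle. The other two marks of such a triangle are not $u$ and $v$, since $F'$ is not a triangle. They are not the two copies of one arc, since $q$ is not the only mark of $F'$. So there are three cases.

- The piece is not a triangle. Keep all the bands, and let $t$ be the position of $q$.
- The piece is a triangle with two distinct arcs. Merge their bands, and let $t$ be the position of $q$.
- The piece is a triangle with one arc, of weight $c$. Remove that arc. Let $t=-c$ if the third mark precedes $q$, and $t=m+c$ if it follows $q$.

The two constructions are inverse to each other. ∎

**Lemma 3.** *The reduced surfaces with $(g,r,s)=(0,3,0)$ and $(0,2,1)$ are spherical.*

*Proof.* We recall the classification of arcs in an unmarked pair of pants with boundary circles $\partial_1,\partial_2,\partial_3$ [FLP, Exposés 2 and 4]. Up to isotopy there are six arcs that do not cut off a disc: an arc $a_{ij}$ joining $\partial_i$ to $\partial_j$, and an arc $\ell_i$ from $\partial_i$ to itself that separates the other two circles. The maximal disjoint systems are $\{a_{12},a_{13},a_{23}\}$ and the three systems $\{\ell_i,a_{ij},a_{ik}\}$.

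Let $m_i$ be the total width of the band ends on $\partial_i$. The map $(m_1,m_2,m_3)$ sends $a_{ij}$ to $e_i+e_j$ and $\ell_i$ to $2e_i$. The images of the four maximal systems subdivide the octant. So this map is a PL bijection from weighted systems to $[0,\infty)^3$.

Fix representatives of the six arcs, disjoint whenever possible, and a base point on each $\partial_i$ away from them. Read from the base point, the band ends on $\partial_i$ fill $[0,m_i]$. Put a mark at position $t_i\in[0,m_i]$. As in Lemma 2, the resulting point of $C(F)$ depends piecewise linearly on the $m_i$ and $t_i$. The values $t_i=0$ and $t_i=m_i$ give the same point. We obtain a PL map
$$K^3\to C(F),\qquad K=\{(m,t):0\le t\le m\}\big/\,(m,0)\sim(m,m)\ \cong\ \mathbb R^2 .$$

Its inverse erases the marks, merges parallel bands, and records the $m_i$ and the positions $t_i$ modulo $m_i$. No arc then cuts off a disc, because $F$ is reduced. The positions are invariant under equivalences, because a homeomorphism that preserves the orientation and each $\partial_i$ preserves the type of each arc and cannot reverse $\ell_i$.

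Thus $C(F)\cong\mathbb R^6$ for $(0,3,0)$. By (ii), the cone for $(0,2,1)$ is the subset $m_3=0$, which is $K^2\cong\mathbb R^4$. ∎

## 4. Recognizing a sphere

Let $X$ be a finite Δ-complex that is a closed PL $n$-manifold. For a subcomplex $Z$, let $E(Z)$ be the closure of the complement of a regular neighbourhood of $Z$. We use two moves on $Z$.

- A *deletion* removes a maximal open cell.
- A *collapse* $(\sigma,\tau)$ removes a maximal open cell $\sigma$ together with a facet $\tau$ of $\sigma$. Here $\tau$ must occur exactly once, counting multiplicity, as a facet of the cells of $Z$.

We need two standard facts [RS, Chs. 3 and 6].

*A collapse does not change $E(Z)$ up to PL homeomorphism. Deleting a $k$-cell removes a $k$-handle from the regular neighbourhood, and so attaches an $(n-k)$-handle to $E(Z)$.*

These hold for Δ-complexes just as for simplicial complexes. For the first, the twice subdivided simplex $\sigma$ collapses simplicially onto the union of its facets other than $\tau$. This removes only simplices with interior in the open cells $\sigma$ and $\tau$, where there are no identifications. For the second, the handle is the star of the barycentre of the cell in the second subdivision of $X$. Its boundary is the join of the boundary of a $k$-simplex with the link $S^{n-k-1}$ of the cell. It is attached along the half $S^{k-1}\times D^{n-k}$ of this join.

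**Lemma 4.** *Suppose that $E(Z)$ is a ball. Then $X\cong S^n$ in each of the following cases.*

1. *$Z$ can be reduced to a point by collapses.*
2. *$Z$ can be reduced to a point by collapses and two deletions, first of an $(n-1)$-cell and later of an $(n-2)$-cell. Moreover either $n=5$, or $n=3$ and $\pi_1X=1$.*

*Proof.* The manifold $X$ is the union of $E(\text{point})$ and a ball along their boundaries. So it suffices to show that $E(\text{point})$ is a ball. In case 1 this is immediate.

In case 2, $E(\text{point})$ is a ball with a 1-handle and then a 2-handle attached. When $n=5$ we also have $\pi_1X=1$, because reading the moves backwards builds $X$ from a ball with handles of index 3, 4 and 5. So $X$ is orientable, and the ball with its 1-handle is $S^1\times D^{n-1}$. Since $\pi_1X=1$, the attaching circle of the 2-handle winds $\pm1$ times round the first factor of $S^1\times S^{n-2}$.

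This circle is isotopic to one that meets $\{\text{point}\}\times S^{n-2}$ once, transversally. For $n=3$, straighten it on the torus. For $n=5$, it is homotopic to $S^1\times\{\text{point}\}$, and homotopic embedded circles in a 4-manifold are ambient isotopic by general position [RS, Ch. 5]. Two handles that meet in this way cancel [RS, Ch. 6], so $E(\text{point})$ is a ball. ∎

## 5. Proof of (a)

We use induction on $h$. The case $h=0$ follows from the triangle and Lemma 2. For $h\ge1$, Lemma 2 lets us assume that $F$ is reduced. The once-punctured monogon, the annulus and the two surfaces of Lemma 3 have been dealt with. There remain the one-holed torus, the monogons with at least two punctures, and the once-punctured one-holed torus.

For these, every piece of a non-empty family has smaller $h$, by (i). Each piece is also small, since it has $h\le2$ or is a disc with punctures. By induction and Lemma 1, $X=\mathrm{Arc}(F)$ is a closed PL manifold.

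### 5.1. The one-holed torus

The *word* of a family lists the ends of its arcs in order, starting from the mark. The arcs are numbered by first appearance.

A maximal family has four arcs and three triangles. Erase the mark and merge the two arcs of the triangle that contained it. This leaves three arcs and two triangles. With the boundary shrunk to a point, this is the one-vertex triangulation of the torus: a square with opposite sides identified, together with a diagonal. Its six ends have the cyclic order $abcabc$. Whichever end the mark splits, the word of the maximal family is $12314234$.

If two arcs of a family interlace, as in $1212$, then all its pieces are discs. Such a family is determined up to equivalence by its word, because the word determines a neighbourhood of the boundary together with the arcs. The only non-interlacing pair in $12314234$ is $\{1,4\}$. All four arcs are non-separating, so they are equivalent to each other. Hence $X$ has six cells.

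| cell | word | facets obtained by removing arc $1,2,\dots$ |
|---|---|---|
| $T$ | $12314234$ | $P,Q,Q,P$ |
| $P$ | $123123$ | $U,U,U$ |
| $Q$ | $121323$ | $U,V,U$ |
| $U$ | $1212$ | $A,A$ |
| $V$ | $1122$ | $A,A$ |
| $A$ | $11$ | |

Thus $\pi_1X=\langle U,V\mid U^2=U,\ U^2=V\rangle=1$. Let $Z$ be the 2-skeleton. Then $E(Z)$ is a ball inside $T$. Delete $P$, collapse $(Q,V)$, and delete $U$. Only the point $A$ remains, so $X\cong S^3$ by Lemma 4.

### 5.2. Forgetting a puncture

In the remaining cases $F$ has one boundary circle and one mark. It is obtained by adding a puncture $x$ to a surface $G$, which is a punctured monogon or the one-holed torus.

Consider the arcs that cut off a monogon whose only puncture is $x$. The other piece is always $G$ with two marks, so these arcs are all equivalent. They define one vertex $b$ of $X$. A family has at most one such arc, because that monogon is then its piece containing $x$.

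Let $f:X\to[0,1]$ be the weight of this arc when the total weight is 1, and let $Z=f^{-1}(0)$. The function $f$ is linear on each cell. For small $\varepsilon>0$, the set $\{f\le\varepsilon\}$ is a regular neighbourhood of $Z$, and $\{f\ge\varepsilon\}$ is a cone on the link of $b$. So $E(Z)$ is a ball.

We now list the cells of $Z$. For a possibly empty family $\beta$ in $G$, let $\Gamma_\beta$ be its dual graph, with a vertex for each piece and an edge for each arc. The *root* is the piece containing the mark of $G$. Attach a half-edge $*$ at the root. Define families in $F$ as follows.

- For a vertex $R$, obtain $\beta_R$ by putting $x$ in the piece $R$.
- For an edge $e$, obtain $\beta_e$ by doubling the arc $e$ and putting $x$ between the two copies.
- Obtain $\beta_*$ by putting $x$ next to the mark and adding an arc that cuts off both.

Apart from the empty family, *this lists every cell of $Z$ exactly once*, as $\beta$ runs over the classes of families in $G$. To see this, take a family in $Z$ and erase $x$. We get a family in $G$ unless the piece containing $x$ is a once-punctured disc with two marks. Those two marks come either from two distinct arcs or from an arc and the mark of $G$. These are the three cases above. There are no repetitions, because an equivalence that preserves $\beta$ preserves each arc and each piece.

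We say that these cells lie *over* $\beta$. The facets of $\beta_e$ or $\beta_*$ that lie over $\beta$ are the $\beta_R$ with $R$ an endpoint of $e$ or $*$, counted with multiplicity. Every other facet of a cell over $\beta$ comes from removing an arc $a$ of $\beta$. It is the corresponding cell, of the same kind, over $\beta-a$.

Suppose that $\beta\ne\emptyset$ and that, after some moves on $Z$,

- no cell remains over any family that has $\beta$ as a proper face, and
- the cells remaining over $\beta$ form a tree containing the root, together with $*$.

Then collapses remove all the cells over $\beta$. Remove the non-root leaves one at a time with their edges, and finally remove the root with $*$. We call this *pruning* $\beta$.

### 5.3. Punctured monogons

If $G$ is a punctured monogon, every arc separates, so every $\Gamma_\beta$ is a tree. Prune all non-empty $\beta$ in order of decreasing size. Only the vertex $\emptyset_*$ remains. So $X$ is a sphere by Lemma 4.

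### 5.4. The once-punctured one-holed torus

Now $X$ has dimension 5, and $\beta$ is empty or one of the six cells of §5.1. Walking round the boundary for $T=12314234$, we pass through its three pieces in the order $t,u,v,u,t,v,u,v,t$. So $\Gamma_T$ has root $t$ and edges
$$1=tu,\qquad 2=uv,\qquad 3=uv,\qquad 4=vt .$$
Removing an arc contracts its edge. Hence each of $\Gamma_P,\Gamma_Q,\Gamma_V$ has two vertices, and its highest-numbered edge joins them. Each of $\Gamma_U,\Gamma_A$ has one vertex.

A cell of the kind $\beta_e$ is a facet only of cells of the same kind. The table in §5.1 gives the facets of this kind, once the arcs are renumbered after each removal. We need the following.

| cell | facets | cell | facets |
|---|---|---|---|
| $T_1$ | $Q_1,Q_1,P_1$ | $Q_1$ | $V_1,U_1$ |
| $T_2$ | $P_1,Q_2,P_2$ | $Q_2$ | $U_1,U_2$ |
| $T_3$ | $P_2,Q_2,P_3$ | $Q_3$ | $U_2,V_2$ |
| $T_4$ | $P_3,Q_3,Q_3$ | $U_2$ | $A_1$ |

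Make the following moves, in order.

1. Delete the 4-cell $T_2$. Collapse $(T_1,P_1)$ and $(T_3,P_2)$. The 3-cell $T_u$ is now maximal, and we delete it. Prune $T$, then $P$.
2. Collapse $(Q_1,V_1)$, then $(Q_2,U_1)$. Prune $Q$, then $V$.
3. Collapse $(U_2,A_1)$. Prune $U$, then $A$.

At each pruning the tree is either the highest-numbered edge with its two endpoints, or the root alone. At the end only $\emptyset_*$ remains. So $X\cong S^5$ by Lemma 4. This completes the proof of (a). ∎

## 6. Proof of (b)

By (i), (a) and Lemma 1, the arc complex of every reduced surface with $h=3$ is a closed PL manifold. Let $F$ be of type 1, so that $X=\mathrm{Arc}(F)$ has dimension $N\in\{5,7,9\}$. Fix a boundary circle $\partial_1$, and let $q$ be its mark. Consider two disjoint subcomplexes of $X$.

- $Y$ consists of the families with no end on $\partial_1$. By (ii), it is a closed manifold of dimension $N-2$.
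- $B$ consists of the families with all ends on $\partial_1$. By (ii) and (a), it is $S^3$ or $S^5$.

We construct a mod 2 cycle of dimension 2 that meets $Y$ in exactly one point, transversally. Its intersection number with $Y$ is then 1, so its homology class is non-zero.

*A transverse disc.* Let $\sigma$ be a top cell of $Y$. Its piece containing $\partial_1$ is a reduced annulus, and its other pieces have empty arc complex. By Lemma 1 and (iii), the pair $(X,Y)$ is $(\mathbb R^{N-2}\times\mathbb R^2,\ \mathbb R^{N-2}\times0)$ near the barycentre $p$ of $\sigma$.

Let $\{a,a'\}$ be the two-arc family of this annulus. In $F$, these arcs run from $\partial_1$ to another circle $\partial_j$, and they bound a triangle containing $q$. Let $D$ be the singular 2-simplex with vertices $p,a,a'$ in the cell $\sigma\cup\{a,a'\}$. By (iii), its sides $pa$ and $pa'$ coincide in $X$. So $\partial D$ is the edge $\{a,a'\}$. The disc $D$ meets $Y$ only at $p$, where it is the transverse factor $0\times\mathbb R^2$.

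*Closing it up away from $Y$.* Forget $q$ for a moment. Let $\ell$ be the frontier of a thin neighbourhood of $a\cup\partial_j$. It is an arc with both ends on $\partial_1$. One side of $\ell$ is an annulus and the other has $h=2$. So $\{a,\ell\}$ is a family wherever $q$ is placed.

The arcs $a$ and $\ell$ have three ends on $\partial_1$, with three gaps between them. For each of these ends, double its arc and put $q$ between the two copies at that end. This gives three 2-cells of $X$. Their closures miss $Y$, since all their arcs meet $\partial_1$.

Two edges of each 2-cell are $\{a,\ell\}$, with $q$ in the gap just before or just after the chosen end. Each gap occurs twice in total, so these edges cancel mod 2. The third edge is the doubled arc alone. For the end of $a$ this edge is $\{a,a'\}$, and for the two ends of $\ell$ it lies in $B$.

So the sum of $D$ and the three 2-cells has its boundary in $B$. Since $H_1(B;\mathbb Z/2)=0$, adding a 2-chain in $B$ gives the required cycle. ∎

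## 7. Proof of (c)

Suppose that a type 1 surface $M$ is a piece of a non-empty family $\alpha$ in $F$. Enlarge $\alpha$ until all its other pieces have empty arc complex. By Lemma 1, near a point of the open cell $\alpha$ the space $\mathrm{Arc}(F)$ is $\mathbb R^{|\alpha|-1}\times C(M)$. Its local homology there in degree $k$ is
$$\widetilde H_{k-|\alpha|}(\mathrm{Arc}(M);\mathbb Z/2).$$
By (b), this is non-zero in the two different degrees $|\alpha|+2$ and $|\alpha|+N(M)$. So $\mathrm{Arc}(F)$ is not a manifold. By (a), a small surface therefore contains no type 1 surface.

It remains to show that a surface $F$ that is not small contains a type 1 surface. If $r=1$, then $g\ge1$ and $h\ge4$, and we first cut along a non-separating arc. So we may assume that $r\ge2$ and $h\ge3$. As long as $h>3$, make one of the following cuts.

- If $s>0$, cut off a puncture.
- If $g>0$, cut along a non-separating arc with both ends on one circle.
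- Otherwise $r=h+1\ge5$, and we cut along an arc joining two circles.

Each cut lowers $h$ by one and keeps $r\ge2$. When $h=3$, take each circle with more than one mark and cut off all its marks by a single arc. The remaining piece is reduced, with $h=3$ and $r\ge2$. So it is of type 1. ∎

## References

[C] M. M. Cohen, Simplicial structures and transverse cellularity, *Ann. of Math.* 85 (1967), 218–245.

[FLP] A. Fathi, F. Laudenbach and V. Poénaru, *Travaux de Thurston sur les surfaces*, Astérisque 66–67 (1979).

[F] R. Forman, Morse theory for cell complexes, *Adv. Math.* 134 (1998), 90–145.

[GP] F. Guéritaud and P. Panda, Polyhedral realisations of finite arc complexes using strip deformations, arXiv:2505.01285.

[H] A. Hatcher, On triangulations of surfaces, *Topology Appl.* 40 (1991), 189–194.

[M] B. Mazur, A note on some contractible 4-manifolds, *Ann. of Math.* 73 (1961), 221–228.

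[P] R. C. Penner, The structure and singularities of arc complexes, arXiv:math/0410603. Published as: The structure and singularities of quotient arc complexes, *J. Topol.* 1 (2008), 527–550. Numbering refers to the arXiv version.

[P′] R. C. Penner, The simplicial compactification of Riemann's moduli space, *Proceedings of the 37th Taniguchi Symposium*, World Scientific (1996), 237–252.

[RS] C. P. Rourke and B. J. Sanderson, *Introduction to Piecewise-Linear Topology*, Ergebnisse der Mathematik 69, Springer (1972).

[W] J. Wilson, Shellability and sphericity of the quasi-arc complex of the Möbius strip, arXiv:1510.05419.
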